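\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notn}[theorem]{Notation}

\newcommand{\DT}{\mathrm{DT}(P)}
\newcommand{\eps}{\varepsilon}

\title{Strong Planar Geometric Spanners of Optimal Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finite set $P$ of points in the plane has a strong $t$-spanner of maximum degree 5 that is a subgraph of a Delaunay triangulation of $P$, where $t$ is an absolute constant. No smaller degree is possible for strong spanners, planar or not. The best previous bounds were 7 for subgraphs of the Delaunay triangulation and 6 for strong planar spanners. For $n$ points in general position the spanner can be computed in $O(n\log n)$ time. It follows that every unit disk graph has a planar spanner of degree 5, which is also optimal.
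\end{abstract}

\section{Introduction}
Let $P$ be a finite set of points in the plane, and let $G$ be a graph on $P$ whose edges are straight segments, weighted by their lengths. The graph $G$ is a $t$-\emph{spanner} of $P$ if every two points $p,q\in P$ are joined in $G$ by a path of length at most $t|pq|$. The least such $t$ is the \emph{spanning ratio} of $G$. The spanner is \emph{strong} if the path can always be chosen so that none of its edges is longer than $|pq|$, and it is \emph{planar} if its edges do not cross. Strong spanners suit networks of limited transmission range, because they remain spanners when all edges above any given length are discarded.

Planar spanners with constant spanning ratio and bounded degree were first constructed by Bose, Gudmundsson and Smid~\cite{BGS}. Their degree bound of 27 was lowered to 23~\cite{LW}, 17~\cite{BSX} and 14~\cite{KP}, and small spanning ratios are known for degrees 11~\cite{KX} and 8~\cite{BHS}. Carmi and Chaitman~\cite{CC} found a strong spanner of degree 7 inside the Delaunay triangulation. Bose, Carmi and Chaitman-Yerushalmi~\cite{BCC} obtained a strong planar spanner of degree 6 by using edges outside it. To our knowledge these are the best bounds for the two classes. Starting from Delaunay triangulations for other distance functions, and without requiring a strong spanner, one can reach degree 6~\cite{BGHP} and degree 4~\cite{BKPX,KPT}. See~\cite{AGGMW,BS} for surveys.

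In this paper we determine the optimal degree of strong planar spanners. We show that the Delaunay triangulation contains a strong $t$-spanner of maximum degree 5, for an absolute constant $t$ (Theorem~\ref{thm:main}), and that degree 5 is necessary (Observation~\ref{obs:lower}). The gain is in the degree only: we have not optimized $t$, and the value given by our proof is far larger than the spanning ratios of~\cite{CC,BCC}. We also do not settle the open problem of whether degree 3 suffices for planar spanners that need not be strong~\cite[Problem 14]{BS}.

Our starting point is the method of~\cite{CC}, which has roots in~\cite{BGS,KP}. Short edges are selected greedily so that they form large angles. An omitted edge is bypassed along the rim of a fan of Delaunay triangles, and the rim edges are charged to empty angles. With degree 5 there is not enough room for all the rim edges, so some of them must be bypassed in turn, to an unbounded depth. The new ingredients are a decomposition of the triangulation that makes this recursion respect the degree bound, and a potential that keeps the total detour bounded.

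\begin{notn}
Let $\DT$ be the Delaunay triangulation of $P$. Until Theorem~\ref{thm:main} we assume that $|P|\ge 3$ and that $P$ is in \emph{general position}: no three points are collinear, no four are cocircular, and all distances are distinct. Edges and triangles are those of $\DT$ unless we say otherwise.
\end{notn}

\begin{notn}
Two edges \emph{conflict} if they share an endpoint and form an angle of at most $\pi/3$ there. An edge is a \emph{neck} if it is not the longest side of any triangle. (The necks form the graph of Urquhart~\cite{U}.)
\end{notn}

\begin{notn}
A \emph{fan} with \emph{apex} $u$ is a sequence of consecutive triangles $uw_0w_1,\dots,uw_kw_{k+1}$ around $u$, where $k\ge0$. The edges $uw_j$ are its \emph{spokes}, the spokes $uw_1,\dots,uw_k$ are \emph{inner}, and the path $w_0\cdots w_{k+1}$ is its \emph{rim}. We write
\[
s_j=|uw_j|,\qquad f_j=|w_jw_{j+1}|,\qquad \theta_j=\angle w_juw_{j+1},\qquad \alpha=\theta_0+\dots+\theta_k .
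\]
The fan is \emph{narrow} if $\alpha\le\pi/3$ and $uw_0$ is its shortest spoke.
\end{notn}

Section~\ref{sec:alg} presents the algorithm. Section~\ref{sec:deg} bounds the degree of its output, and Section~\ref{sec:ratio} bounds the spanning ratio. Section~\ref{sec:time} treats the running time, the matching lower bound and two consequences.

\section{Algorithm for bounded degree 5}\label{sec:alg}
The algorithm selects a set of base edges, groups the triangles into cells that form a forest, and adds further edges while walking down this forest. To define the cells we need some facts about fans. Observation~\ref{obs:circle} is standard and is also used in~\cite{CC}.

\begin{observation}\label{obs:tri}
Let $p,x,y\in P$ with $\angle xpy\le\pi/3$ and $|px|<|py|$. Then $|xy|<|py|$ and $\angle pxy>\pi/3$.
\end{observation}
\begin{proof}
The largest angle of a scalene triangle exceeds $\pi/3$. It is therefore not at $p$, and so it is at $x$.
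\end{proof}

\begin{observation}\label{obs:circle}
In a fan with $\alpha<\pi$, let $i<j<l$. Then $w_j$ lies strictly inside the circle through $u,w_i,w_l$. Consequently $\angle w_iw_ju+\angle uw_jw_l>\pi-\angle w_iuw_l$.
\end{observation}
\begin{proof}
Otherwise $uw_iw_jw_l$ is a convex quadrilateral whose angles at $w_i$ and $w_l$ sum to more than $\pi$. Every circle through $u$ and $w_j$ then encloses $w_i$ or $w_l$, so $uw_j$ is not a Delaunay edge.
\end{proof}

\begin{lemma}\label{lem:fan}
Consider a narrow fan, scaled so that $s_{k+1}=1$.
\begin{enumerate}
\item[(a)] Any two rim vertices are at distance less than $1$.
\item[(b)] For every $j$ we have $s_j\le 2/\sqrt3$ and $s_j\le 1+\angle w_juw_{k+1}/\sqrt3$.
\item[(c)] The path $uw_0w_1\cdots w_{k+1}$ has length at most $1+3\alpha\le1+\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $v=w_{k+1}$, and let $w'$ be the point of the segment $uv$ with $|uw'|=s_0$. For $0<j\le k$ we have $s_j>s_0$, so $w_j$ is not in the triangular region $uw_0w'$. Hence $w_j$ lies either in the region $w_0w'v$, which is obtuse at $w'$, or beyond the line $w_0v$. In the latter case $\angle w_0w_jv>2\pi/3$ by Observation~\ref{obs:circle}. So the whole rim lies in the disk with diameter $w_0v$, and $|w_0v|<1$ by Observation~\ref{obs:tri}.

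(b) Let $0<j<l$, $\varphi=\angle w_0uw_l$ and $\psi=\angle w_juw_l$. By Ptolemy's theorem, the circle through $u,w_0,w_l$ meets the ray $uw_j$ at distance $(s_0\sin\psi+s_l\sin(\varphi-\psi))/\sin\varphi$ from $u$. Since $s_0<s_l$, Observation~\ref{obs:circle} gives
\begin{equation}\label{eq:radius}
s_j\le s_l\,\frac{\cos(\varphi/2-\psi)}{\cos(\varphi/2)}\le s_l\min\Bigl\{\frac2{\sqrt3},\,1+\frac{\psi}{\sqrt3}\Bigr\}.
\end{equation}
Now take $l=k+1$. The cases $j=0$ and $j=k+1$ are trivial.

(c) By \eqref{eq:radius} and (b), $s_j-s_{j+1}\le s_{j+1}\theta_j/\sqrt3\le2\theta_j/3$ for all $j$. Hence $\sum_j|s_{j+1}-s_j|\le1-s_0+4\alpha/3$. Moreover, $f_j\le|s_{j+1}-s_j|+2\theta_j/\sqrt3$. The claim follows because $4/3+2/\sqrt3<3$.
\end{proof}

\paragraph{Base edges and wedges.}
Scan the necks in order of increasing length, and accept a neck if it conflicts with no neck accepted earlier. The accepted necks are the \emph{base edges}, and $B$ denotes the set of them. The \emph{anchor} of a rejected neck $e$ is the shortest base edge that conflicts with $e$; it is shorter than $e$. Write $e=pq$, where the anchor is $pr$. The \emph{wedge} $W(e)$ is the fan with apex $p$, first spoke $pr$ and last spoke $pq$ whose angle is at most $\pi/3$.

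\begin{lemma}\label{lem:wedge}
Wedges have the following properties.
\begin{enumerate}
\item[(a)] Every wedge is narrow, and none of its inner spokes is a base edge.
\item[(b)] The longest side of every triangle of a wedge is an inner spoke.
\item[(c)] If two wedges share a triangle, then they have the same apex and the same anchor, and one contains the other.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e=pq$ have anchor $pr$. Measure directions at $p$ so that $pr$ has direction $0$ and $pq$ has direction $\alpha\in(0,\pi/3]$.

(a) The inner spokes conflict with $pr$, so they are not base edges. Suppose that the shortest spoke $px$ is not $pr$. Then it is inner. By Observation~\ref{obs:tri}, it is a neck, and both of its triangles have an angle greater than $\pi/3$ at $x$. So $px$ was rejected because of a shorter base edge $g$ incident to $p$. The edge $g$ is shorter than $pr$ and does not conflict with $pr$. Its direction therefore lies in $(\pi/3,\alpha+\pi/3]$, and so $g$ conflicts with $e$. This contradicts the choice of the anchor.

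(b) By Observation~\ref{obs:tri} the longest side is a spoke, and both $pr$ and $pq$ are necks.

(c) Let $W(e')$ share a triangle with $W(e)$. Suppose that its apex is $p'\ne p$. By (b), $pp'$ is an inner spoke of both wedges. The two triangles on $pp'$ then have total angle at most $\pi/3$ at each of $p$ and $p'$. Their angles opposite $pp'$ sum to at least $4\pi/3$, which is impossible in $\DT$.

So the apex of $W(e')$ is $p$. Suppose that its anchor $pr'$ differs from $pr$. Since the anchors do not conflict and the wedges overlap, $pr'$ has a direction $\psi>\pi/3$, and $e'$ has a direction in $[\psi-\pi/3,\alpha)$. Then $e'$ conflicts with $pr$, and $e$ conflicts with $pr'$. Each of the two anchors is thus shorter than the other, a contradiction. Overlapping wedges with the same apex and anchor are nested.
\end{proof}

\paragraph{Cells.}
A \emph{cell} is a maximal wedge, or a triangle that lies in no wedge. By Lemma~\ref{lem:wedge}, every triangle belongs to exactly one cell. The \emph{top} of a wedge cell is its last spoke, and the top of a triangle cell is its longest side. A top is never a base edge. The other boundary edges of a cell form a path between the endpoints of the top. We call this path the \emph{bottom} of the cell, and its interior vertices the \emph{tips}.

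\begin{lemma}\label{lem:cell}
Let $C$ be a cell.
\begin{enumerate}
\item[(a)] Every bottom edge of $C$ is shorter than the top, and the angle of $C$ at every tip exceeds $\pi/3$.
\item[(b)] If $C$ is a wedge with apex $p$ and top $pq$, then its angle at $q$ exceeds $\pi/3$.
\item[(c)] Every bottom edge $f\notin B$ of $C$ is the top of a cell $C_f$ that lies on the other side of $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is clear for a triangle. For a wedge it follows from Lemma~\ref{lem:fan}(a) and Observations~\ref{obs:tri} and~\ref{obs:circle}. In part (b), the angle at $q$ is opposite the longest side of the last triangle, by Lemma~\ref{lem:wedge}(b).

For (c), note that $f$ lies on the boundary of a cell, so it is not an inner spoke of any wedge. Also, $f$ is not the longest side of its triangle in $C$. If $f$ is not a neck, then it is the longest side of the triangle on its other side. That triangle lies in no wedge by Lemma~\ref{lem:wedge}(b), so it is a cell with top $f$. If $f$ is a neck, then it is a spoke of the maximal wedge containing $W(f)$. It is neither the anchor nor an inner spoke, so it is the top of that wedge, and that wedge is not $C$.
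\end{proof}

Thus every edge is a base edge, a top, or an inner spoke of a wedge cell. We call $C_f$ a \emph{child} of $C$. A cell has at most one parent, and its top is shorter than the top of its parent. So the cells form a rooted forest.

Let $C$ be a cell with top $e$, and let $u$ be an endpoint of $e$. The \emph{descent} from $C$ at $u$ is defined as follows. Put $C_0=C$ and $e_0=e$. Let $e_{i+1}$ be the bottom edge of $C_i$ incident to $u$. If $e_{i+1}\notin B$, continue with the child $C_{i+1}$ whose top is $e_{i+1}$. The descent ends at a base edge $e_m$. The \emph{opening} of $C$ at $u$ is the sum of the angles of $C_0,\dots,C_{m-1}$ at $u$. For a bottom edge $f$ with endpoint $u$, let $\alpha(f,u)$ be the opening of $C_f$ at $u$ if $f\notin B$, and $0$ if $f\in B$.

To \emph{expand} a cell in a path is to replace its top by its bottom. The \emph{floor} $F(C,u)$ is the path obtained from the single edge $e$ by expanding $C_0,\dots,C_{m-1}$ in this order. It starts at $u$ with the base edge $e_m$, all of its edges are shorter than $e$, and each $F(C_i,u)$ is an initial part of it. (Our paths are allowed to repeat vertices and edges.)

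\begin{lemma}\label{lem:floor}
The floor $F(C,u)$ has length at most $33|e|$. If the opening of $C$ at $u$ is at most $\pi/3$, then the cells of the descent form a narrow fan with apex $u$, first spoke $e_m$ and last spoke $e$. In this case the floor consists of $e_m$ and the rim.
\end{lemma}
\begin{proof}
A triangle cell $C_i$ with angle $\theta$ at $u$ contributes its third side to the floor. This side has length at most $|e_i|-|e_{i+1}|+\theta|e|$. These sides and $e_m$ together have length at most $(1+2\pi)|e|$.

A wedge with apex $u$ can only be the last cell of the descent, because its bottom edge at $u$ is its anchor. Any other wedge in the descent has an angle greater than $\pi/3$ at $u$, by Lemma~\ref{lem:cell}(b). So there are at most six wedges, and each contributes at most $(1+\pi)|e|$ by Lemma~\ref{lem:fan}(c). The total is less than $33|e|$.

If the opening is at most $\pi/3$, the descent consists of triangle cells, possibly followed by one wedge with apex $u$. The lengths $|e_i|$ decrease, and that wedge is narrow. So $e_m$ is the shortest spoke.
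\end{proof}

\paragraph{Labels.}
The algorithm builds paths by expanding cells, and labels the ends of their edges \emph{open} or \emph{closed}. Let $w$ be an interior vertex of such a path, and let $f,f'$ be the two path edges at $w$. Let $\sigma$ be the angle from $f$ to $f'$ on the side of the expanded cells. Since $w$ entered the path as a tip, $\sigma>\pi/3$. Put
\[
\Theta=\sigma+\alpha(f,w)+\alpha(f',w).
\]
To \emph{label} $w$ is to label the ends of $f$ and $f'$ at $w$ by the following rule.
\begin{itemize}
\item If $\Theta>\pi$, both ends are open.
\item If $2\pi/3<\Theta\le\pi$, one end is closed and the other is open. Among the edges $g\in\{f,f'\}$ with $\alpha(g,w)\le\pi/3$, we close the end of one that minimizes $|g|\,\alpha(g,w)$.
\item If $\Theta\le2\pi/3$, both ends are closed.
\end{itemize}
In the second case the two openings sum to less than $2\pi/3$, so a suitable $g$ exists. In the third case they sum to less than $\pi/3$.

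The construction is given in Algorithms~\ref{alg:main}--\ref{alg:process}. An edge with two open ends is added to the spanner. An edge with a closed end is bypassed by a fan at that end, and we call this a \emph{step}.

\begin{algorithm}[htp]
\caption{DegreeFive($P$)}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE A set $P$ of points in general position
\ENSURE A subgraph $G=(P,E)$ of $\DT$
\STATE Compute $\DT$, the base edges $B$, the cells and their openings
\STATE $E\leftarrow B$
\FOR{every root cell $C$}
  \STATE Start($C$)
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[htp]
\caption{Start($C$)}\label{alg:start}
\begin{algorithmic}[1]
\REQUIRE A cell $C$ with top $uv$
\STATE $\Gamma\leftarrow F(C,u)$
\IF{the last edge $g$ of $\Gamma$ is not in $B$}
  \STATE Replace $g$ by the reverse of $F(C_g,v)$ \qquad /* now both end edges of $\Gamma$ are in $B$ */
\ENDIF
\STATE Label every interior vertex of $\Gamma$
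\FOR{every edge $f\notin B$ of $\Gamma$}
  \STATE Process($f$)
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[htp]
\caption{Process($e$)}\label{alg:process}
\begin{algorithmic}[1]
\REQUIRE A bottom edge $e\notin B$ with both ends labeled
\IF{both ends of $e$ are open}
  \STATE $E\leftarrow E\cup\{e\}$
  \STATE Start($C_e$)
\ELSE
  \STATE Write $e=uv$, where the end at $u$ (the \emph{pivot}) is closed. If $e$ is the first rim edge $w_0w_1$ of the calling step and its end at $w_0$ is closed, take $u=w_0$.\label{line:pivot}
  \STATE $\Gamma\leftarrow F(C_e,u)$
  \STATE Label every interior vertex of $\Gamma$
  \STATE The last edge of $\Gamma$ inherits the label of $e$ at $v$
  \FOR{every edge $f\notin B$ of $\Gamma$}
    \STATE Process($f$)
  \ENDFOR
\ENDIF
\end{algorithmic}
\end{algorithm}

\begin{observation}\label{obs:run}
Every cell is expanded exactly once. Every closed end has opening at most $\pi/3$, so the cells expanded in a step form a narrow fan whose apex is the pivot.
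\end{observation}
\begin{proof}
Every root is expanded. When a cell is expanded, each child is either expanded in the same call, or its top is passed to Process, which expands it directly or through Start. This gives the first claim. The labeling rule only closes ends with opening at most $\pi/3$, and an opening decreases when its label is inherited. Lemma~\ref{lem:floor} now gives the second claim.
\end{proof}

\section{Bounded degree}\label{sec:deg}
The base edges at a point $z$ divide the plane around $z$ into sectors, which we call \emph{corners}. Base edges do not conflict, so every corner has an angle greater than $\pi/3$. We charge the other edges of $G$ to corners.

\begin{observation}\label{obs:corner}
Whenever $z$ is labeled, $\Theta$ is the angle of a corner at $z$. Different labelings of $z$ correspond to different corners.
\end{observation}
\begin{proof}
The vertex $z$ entered the current path as a tip of some cell $C$. The angle $\Theta$ is made up of the angle of $C$ at $z$ and the openings at $z$ of the two bottom edges of $C$ incident to $z$. This sector is bounded by base edges. Every edge in its interior is a top or an inner spoke, and so is not a base edge. Hence the sector is a corner. In every cell of this corner other than $C$, the vertex $z$ is an endpoint of the top, and so is not a tip. Thus the corner determines $C$, and $C$ is expanded only once.
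\end{proof}

\begin{lemma}\label{lem:degree}
The graph $G$ has maximum degree at most 5.
\end{lemma}
\begin{proof}
An edge of $E\setminus B$ incident to $z$ has an open label at $z$. This label was created by a labeling of $z$, and may have been inherited several times. In a step a label passes to at most one edge, and once its edge is added to $E$ it is not passed on. So every open label accounts for at most one edge.

Suppose that $z$ has corners of angles $\Theta_1,\dots,\Theta_d$, and that $c_i$ open labels are created in the $i$th corner. By Observation~\ref{obs:corner} and the labeling rule, $c_i\in\{0,1,2\}$ and $\Theta_i>(1+c_i)\pi/3$. The number of corners equals the number of base edges at $z$. Therefore
\[
\deg_G(z)\le\sum_{i=1}^d(1+c_i)<\frac3\pi\sum_{i=1}^d\Theta_i=6 .\qedhere
\]
\end{proof}

\section{Spanning ratio}\label{sec:ratio}
We give the closed end of an edge $f$ at $w$ the \emph{potential} $|f|\,\alpha(f,w)$. By Lemma~\ref{lem:fan}(c), a step lengthens the path by at most three times the potential of its pivot. We show that a step never increases the total potential, and that it uses up a fixed fraction of the pivot's potential unless the fan is nearly an equilateral triangle. All constants hidden in $O(\cdot)$ are absolute.

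For a narrow fan, write $x^+=\max\{x,0\}$ and define
\[
\rho=\frac{2\pi}3-\angle uw_0w_1,\qquad
\delta_i=\pi-\angle w_{i-1}w_iu-\angle uw_iw_{i+1}\quad(1\le i\le k),
\]
\[
R=f_0\,\rho^+,\qquad T_i=\delta_i^+\,\frac{f_{i-1}f_i}{f_{i-1}+f_i},\qquad Q=R+\sum_{i=1}^kT_i .
\]
By Observation~\ref{obs:circle}, $\delta_i<\theta_{i-1}+\theta_i\le\pi/3$.

\begin{observation}\label{obs:new}
In a step, the closed ends created at $w_0$ have potential at most $R$ in total, and those created at $w_i$, $1\le i\le k$, have potential at most $T_i$.
\end{observation}
\begin{proof}
At $w_0$ one of the two path edges is a base edge, whose opening is $0$. So the rim edge $w_0w_1$ receives a closed end of positive potential at $w_0$ only if $\Theta\le2\pi/3$. Its opening is then at most $\rho$.

At $w_i$ we have $\sigma=\pi-\delta_i>2\pi/3$. So an end is closed only if $\Theta\le\pi$, and then exactly one is. In that case the openings $a$ and $b$ of $w_{i-1}w_i$ and $w_iw_{i+1}$ satisfy $a+b\le\delta_i<\pi/3$. The potential created is
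\[
\min\{f_{i-1}a,\,f_ib\}\le(a+b)\,\frac{f_{i-1}f_i}{f_{i-1}+f_i}\le T_i.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:contract}
Consider a narrow fan with $s_{k+1}=1$, and let $v=w_{k+1}$. Then $Q\le\alpha$. Moreover, if $Q\ge(1-\eps)\alpha$ for some $0<\eps\le1/10$, then each of
\[
\pi/3-\alpha,\qquad 1-s_0,\qquad |w_1v|,\qquad \textstyle\sum_iT_i
\]
is $O(\eps)$.
\end{lemma}
\begin{proof}
Let $\kappa=1/(2\sqrt3)<0.289$. If $\delta_i>0$, then the points $w_{i-1},w_i,w_{i+1}$ form the angle $\pi-\delta_i$ at $w_i$. By the law of sines and Lemma~\ref{lem:fan}(a),
\[
f_{i-1}+f_i\le\frac{|w_{i-1}w_{i+1}|}{\cos(\delta_i/2)}\le\frac2{\sqrt3}.
\]
Since $xy/(x+y)\le(x+y)/4$, we get
\begin{equation}\label{eq:T}
T_i\le\kappa(\theta_{i-1}+\theta_i).
\end{equation}
The quantities $\rho,\delta_i,R,T_i,Q$ can be defined in the same way for any subsequence of the rim vertices that contains $w_0$ and $v$. Observation~\ref{obs:circle} applies to all triples of rim vertices, and Lemma~\ref{lem:fan}(a) to all pairs. So \eqref{eq:T} and the bound $\delta_i<\pi/3$ remain true for such subsequences.

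\medskip\noindent\textbf{Case 1:} $\rho\le\pi/7$.
If $\rho>0$, then $\sin\angle uw_0w_1\ge\sqrt3/2$. The law of sines and Lemma~\ref{lem:fan}(b) give $f_0\le4\theta_0/3$. So in any event $R\le(4\pi/21)\theta_0<0.6\,\theta_0$. By \eqref{eq:T},
\[
Q\le(0.6+\kappa)\theta_0+2\kappa(\alpha-\theta_0)<0.89\,\alpha .
\]
This proves the first claim, and the hypothesis of the second cannot hold.

\medskip\noindent\textbf{Case 2:} $\rho>\pi/7$.
Suppose that $k\ge1$ and $\delta_1>0$, and delete $w_1$ from the sequence. Put $d=|w_0w_2|$ and $\beta=\angle w_1w_0w_2$. Since $w_1$ lies beyond the segment $w_0w_2$ as seen from $u$, the deletion replaces $\rho$ by $\rho+\beta$. We have
\[
d\ge f_0+f_1\cos\delta_1,\qquad d\beta\ge d\sin\beta=f_1\sin\delta_1,\qquad T_1\le f_1\delta_1 .
\]
So the new value $d(\rho+\beta)$ of $R$ exceeds the old value of $R+T_1$ by at least
\[
f_1\bigl(\rho\cos\delta_1-(\delta_1-\sin\delta_1)\bigr)\ge f_1\Bigl(\frac\pi{14}-\frac\pi3+\frac{\sqrt3}2\Bigr)>\frac{f_1}{25}.
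\]
The term of $w_2$, if there is one, does not decrease: $\delta_2$ increases, and $f_1$ is replaced by $d>f_1$. The other terms do not change. Hence $Q$ increases by at least $|w_1w_2|/25$, and we are still in Case 2.

Repeat this deletion as long as possible. Let $w_j$ be the vertex that follows $w_0$ at the end, and put $\theta=\angle w_0uw_j$. By the triangle inequality, $Q$ has increased by at least $|w_1w_j|/25$. In the final sequence $w_j$ contributes no $T$-term, and by \eqref{eq:T} the later terms sum to at most $2\kappa(\alpha-\theta)$.

It remains to bound the final value of $R$. Let $\mu=\angle uw_jw_0$. The final value of $\rho$ is $\mu-(\pi/3-\theta)$, and $|w_0w_j|=s_0\sin\theta/\sin\mu$. Since $s_0<s_j$, we have $\mu<(\pi-\theta)/2$. For $c\ge0$ the function $(\mu-c)/\sin\mu$ increases on $(0,\pi/2]$. So the final value of $R$ is at most
\[
s_0\sin\theta\;\frac{\pi/6+\theta/2}{\cos(\theta/2)}=s_0\,\theta\,h(\theta),
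\qquad\text{where}\quad h(\theta)=\Bigl(\frac\pi6+\frac\theta2\Bigr)\frac{\sin(\theta/2)}{\theta/2}.
\]
We have $h(\pi/3)=1$. On $(0,\pi/6]$ the function $\sin x/x$ is at least $3/\pi$, and its derivative is at least $-x/3$. Hence $h'\ge\frac3{2\pi}-\frac{\pi^2}{108}>\frac13$ on $(0,\pi/3]$, and so
\begin{equation}\label{eq:h}
h(\theta)\le1-\tfrac13\bigl(\tfrac\pi3-\theta\bigr).
\end{equation}
Since $1-2\kappa>2/5$, the original value of $Q$ satisfies
\begin{equation}\label{eq:gap}
\alpha-Q\ \ge\ \theta\bigl(1-s_0h(\theta)\bigr)+\tfrac25(\alpha-\theta)+\tfrac1{25}|w_1w_j| .
\end{equation}
All three terms on the right are nonnegative, so $Q\le\alpha$.

Now suppose that $\alpha-Q\le\eps\alpha$. By \eqref{eq:gap}, $\alpha-\theta\le\frac52\eps\alpha\le\alpha/4$, and therefore $1-s_0h(\theta)\le4\eps/3$. Using \eqref{eq:h}, we see that $1-s_0$ and $\pi/3-\theta$ are $O(\eps)$, and hence so is $\pi/3-\alpha$.

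By Lemma~\ref{lem:fan}(b), a rim vertex whose spoke makes an angle $\psi$ with $uv$ has distance between $s_0$ and $1+\psi/\sqrt3$ from $u$. It is thus within $O(\eps+\psi)$ of $v$. In particular $|w_jv|=O(\eps)$. Since $|w_1w_j|=O(\eps)$ by \eqref{eq:gap}, we get $|w_1v|=O(\eps)$. Consequently $\alpha-\theta_0=O(\eps)$, and all of $w_1,\dots,w_k$ are within $O(\eps)$ of $v$. Finally, if $k\ge1$, then $T_1\le f_1\delta_1^+=O(\eps)$ and $\sum_{i\ge2}T_i\le2\kappa(\alpha-\theta_0)=O(\eps)$.
\end{proof}

Say that an edge $e$ is $t$-\emph{spanned} if $G$ contains a path between its endpoints that has length at most $t|e|$ and no edge longer than $e$.

\begin{lemma}\label{lem:process}
There is an absolute constant $t_0$ such that every edge passed to Process is $t_0$-spanned.
\end{lemma}
\begin{proof}
Fix a call Process($f$). We consider this call and the calls to Process that descend from it without passing through Start. Begin with the path consisting of $f$ alone, and in each step replace the current edge by its floor. The final path consists of edges of $G$, none longer than $f$.

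Define the \emph{weight} of a step on an edge $e$ with pivot $u$ to be $\omega=|e|\,\alpha(e,u)$. By Lemma~\ref{lem:fan}(c), the step lengthens the path by at most $3\omega$. So it suffices to show that the weights sum to $O(|f|)$.

The total potential of the closed ends on the path is initially at most $2\pi|f|/3$. A step removes the potential $\omega$ of its pivot. The potential at the other endpoint does not increase, since the label there passes to a shorter edge with a smaller opening. Let $N$ be the potential of the closed ends created by the step. By Observation~\ref{obs:new} and Lemma~\ref{lem:contract}, $N\le\omega$. Summing over the steps,
\[
\sum(\omega-N)\le2\pi|f|/3 .
\]
Let $\eps\le1/10$ be a sufficiently small positive absolute constant. Call a step \emph{slack} if $N<(1-\eps)\omega$, and \emph{tight} otherwise. The slack steps have total weight at most $2\pi|f|/(3\eps)$.

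Consider a tight step on $e=uv$ with pivot $u$. The second part of Lemma~\ref{lem:contract} applies, and has two consequences.
\begin{enumerate}
\item[(i)] The triangle $uw_0w_1$ is close to an equilateral triangle with side $uv$. Corresponding vertices are within $O(\eps)|e|$ of each other, with $w_1$ corresponding to $v$.
\item[(ii)] We have $\omega=(\pi/3-O(\eps))|e|$, and the closed ends created at $w_1,\dots,w_k$ have potential $O(\eps)|e|$. So the edge $w_0w_1$ has a closed end at $w_0$ with potential at least $(1-O(\eps))\omega$.
\end{enumerate}
In particular $w_0w_1\notin B$. By line~\ref{line:pivot} of Algorithm~\ref{alg:process}, the call on $w_0w_1$ is a step with pivot $w_0$. We call it the \emph{successor} of the tight step. Its weight is at least $(1-O(\eps))\omega$.

There is no sequence of seven tight steps, each the successor of the previous one. Suppose there were, and let the first be the step on $e=uv$ above. Apply (i) to each of the seven steps. We obtain seven triangles, each with a vertex within $O(\eps)|e|$ of $v$ and with all sides of length $(1\pm O(\eps))|e|$. They are distinct triangles of $\DT$, because every cell is expanded only once, so their interiors are disjoint. Each of them meets the circle of radius $|e|/2$ around $v$ in an arc of angle at least $\pi/3-O(\eps)$. For small $\eps$ this is impossible, since $7\pi/3>2\pi$.

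Hence every tight step leads, through at most six successors, to a slack step. For small $\eps$ the slack step has at least half the weight of the tight one. A step is the successor of at most one step, so each slack step is reached from at most six tight steps. The total weight of all steps is therefore at most $13\cdot2\pi|f|/(3\eps)$, and we may take $t_0=1+26\pi/\eps$.
\end{proof}

\begin{lemma}\label{lem:edges}
Every edge of $\DT$ is $t_1$-spanned, where $t_1=66(1+\pi)t_0$.
\end{lemma}
\begin{proof}
Base edges belong to $G$. Let $e$ be the top of a cell $C$. This cell is expanded in a descent at an endpoint $u$ of $e$, and $F(C,u)$ is an initial part of the floor of that descent. Every edge of $F(C,u)$ is a base edge or is passed to Process, with one exception: in a call Start($C$), the last edge may be replaced by a second floor, whose edges are of these two kinds. By Lemma~\ref{lem:floor}, the endpoints of $e$ are thus joined by a path of length at most $66|e|$ that consists of base edges and processed edges, all shorter than $e$. By Lemma~\ref{lem:process}, $e$ is $66t_0$-spanned.

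Finally, let $e=uw_j$ be an inner spoke of a wedge cell. The part of the wedge between $uw_0$ and $uw_j$ is a narrow fan. By Lemma~\ref{lem:fan}, the path $uw_0\cdots w_j$ has length at most $(1+\pi)|e|$, and all its edges are shorter than $e$. Each of these edges is a base edge or a top, by Lemma~\ref{lem:cell}(c).
\end{proof}

We use the following theorem of Bose, Maheshwari, Narasimhan, Smid and Zeh~\cite{BMNSZ}. Any two points $p,q\in P$ are joined in $\DT$ by a path of length at most $\frac{2\pi}{3\cos(\pi/6)}|pq|$, all of whose edges have length at most $|pq|$.

\begin{theorem}\label{thm:main}
There is an absolute constant $t$ such that every finite set $P$ of points in the plane has a strong planar $t$-spanner of maximum degree at most 5. Unless $P$ is collinear, the spanner is a subgraph of a Delaunay triangulation of $P$.
\end{theorem}
\begin{proof}
For $P$ in general position, combine the theorem of~\cite{BMNSZ} with Lemmas~\ref{lem:degree} and~\ref{lem:edges}. This gives $t=\frac{2\pi}{3\cos(\pi/6)}\,t_1$. For collinear $P$, join consecutive points.

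In the remaining case, choose sets $P_m\to P$ in general position such that every point on the boundary of the convex hull of $P$ becomes a vertex of the convex hull of $P_m$. Pass to a subsequence on which the Delaunay triangulation, the spanner and the chosen simple spanning paths are combinatorially constant. The degree bound and the inequalities that define a strong $t$-spanner survive in the limit. The limit of the triangulations is a Delaunay triangulation of $P$, provided that no triangle degenerates.

Suppose that a triangle $abc$ degenerates, with $b$ between $a$ and $c$ on a line $\ell$. Along a subsequence, its circumdisks tend to a half-plane bounded by $\ell$. If $P$ has points on both sides of $\ell$, one of them eventually lies inside the circumdisk, a contradiction. Otherwise let $z\in P\setminus\ell$. In $P_m$ the point $b$ is a hull vertex, so for large $m$ the line $ac$ separates it from $z$. The circumdisks then tend to the half-plane containing $z$, again a contradiction.
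\end{proof}

\section{Running time and optimality of degree 5}\label{sec:time}
We work in the real RAM model with trigonometric functions.

\begin{lemma}
For $n$ points in general position, Algorithm~\ref{alg:main} runs in $O(n\log n)$ time. If $\DT$ is given with its edges sorted by length, it runs in $O(n)$ time.
\end{lemma}
\begin{proof}
Computing $\DT$ and sorting its edges takes $O(n\log n)$ time. A point has at most five base edges, so testing a neck and finding its anchor take constant time. By Lemma~\ref{lem:wedge}(c), we find the maximal wedges by keeping the widest wedge for each anchor, apex and side. These wedges are disjoint, so the forest of cells is built in $O(n)$ time. The openings are computed from the leaves upwards. After that, every cell is expanded once, and every tip is labeled in constant time.
\end{proof}

\begin{observation}\label{obs:lower}
There is a set of six points on which every strong spanner, planar or not, has a vertex of degree 5.
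\end{observation}
\begin{proof}
Take the vertices of a regular pentagon of circumradius $1$, together with its center $o$. Any two vertices of the pentagon are at distance at least $2\sin(\pi/5)>1.17$. So the only path from a vertex $x$ to $o$ that has no edge longer than $|xo|$ is the edge $xo$ itself. The same argument applies after a small perturbation into general position.
\end{proof}

The \emph{unit disk graph} of $P$ joins all pairs of points at distance at most $1$. A $t$-spanner of this graph is a subgraph that preserves its shortest-path distances up to a factor $t$.

\begin{corollary}
Every finite unit disk graph has a planar $t$-spanner of maximum degree at most 5, and the bound 5 cannot be lowered.
\end{corollary}
\begin{proof}
Keep the edges of length at most $1$ in the spanner of Theorem~\ref{thm:main}. Since that spanner is strong, every edge of the unit disk graph is still spanned. The unit disk graph of the regular pentagon and its center is a star with five edges.
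\end{proof}

\begin{corollary}
For every $\eta>0$, the spanner of Theorem~\ref{thm:main} contains a strong $(1+2/\eta)t$-spanner of $P$ whose total length is at most $1+\eta$ times that of a Euclidean minimum spanning tree.
\end{corollary}
\begin{proof}
Scan the edges of the spanner in order of increasing length. Keep an edge $e$ unless the edges kept so far join its endpoints by a path of length at most $(1+2/\eta)|e|$. Such a path uses no edge longer than $e$, so the result is a strong $(1+2/\eta)t$-spanner. Alth\"ofer et al.~\cite{ADDJS} proved that, on a planar graph, this greedy procedure keeps a total length of at most $1+\eta$ times that of a minimum spanning tree of the graph. For every $r$, the edges of length at most $r$ in a strong spanner have the same components as those in the complete graph. So a minimum spanning tree of a strong spanner is a Euclidean minimum spanning tree.
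\end{proof}

\end{document}
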